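\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage[hmargin=3.4cm,vmargin=3.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{organization}{Organization of the paper}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\wS}{\widehat S}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\osc}{osc}

\title{Orders and metrics on contactomorphism groups of jet spaces from a single minimax number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\labelenumi}{(\roman{enumi})}
\maketitle

\begin{abstract}
Let $N$ be a closed connected manifold. We give a short, self-contained proof of Zapolsky's theorems that three groups of contactomorphisms of $J^1N$ carry natural biinvariant partial orders, and that the one corresponding to $T^*N\times S^1$ carries unbounded biinvariant integer-valued metrics. The proof rests on one explicit formula and one minimax number. It does not use the uniqueness of generating functions, product inequalities, Poincar\'e duality or Cerf theory, and it does not quote the existence theorem for generating functions. The only topological tool is the degree modulo $2$.
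\end{abstract}

\section{Introduction and results}

Eliashberg and Polterovich \cite{EP} proposed to compare contactomorphisms by means of nonnegative isotopies, and asked when the resulting relation is a partial order. Using generating functions, Bhupal \cite{Bh} constructed a biinvariant partial order for $\R^{2n+1}$, and Sandon \cite{Sa1,Sa2} constructed an order and an integer-valued metric for $\R^{2n}\times S^1$. In jet spaces, nonnegative Legendrian isotopies were studied by Colin, Ferrand and Pushkar \cite{CFP} and by Chernov and Nemirovski \cite{CN}. Zapolsky \cite{Z} then obtained the structures which are the subject of this note.

Let $N$ be a closed connected manifold of positive dimension. Give $J^1N=T^*N\times\R$ and $V=T^*N\times\R/\Z$ their standard contact structures. We consider three groups, each consisting of the time-$1$ maps of a class of contact isotopies of $J^1N$:
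\begin{itemize}
\item $\Cont_0(J^1N)$, for isotopies supported in $K\times\R$ for some compact $K\subset T^*N$;
\item $\Cont_{0,c}(J^1N)$, for compactly supported isotopies;
\item $\Cont_0^\Z(J^1N)$, for isotopies of the first class which commute with the integer translations of $\R$.
\end{itemize}
We identify the last group with $\Cont_{0,c}(V)$, the group of time-$1$ maps of compactly supported contact isotopies of $V$. The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.1]{Z}}]\label{thm_orders}
There are natural, intrinsically defined, biinvariant partial orders $\leq$ on $\Cont_0(J^1N)$, $\leq_c$ on $\Cont_{0,c}(J^1N)$, and $\leq^\Z$ on $\Cont_0^\Z(J^1N)$. If $\phi,\psi$ belong to one of the two smaller groups and $\phi\leq\psi$, then $\phi\leq_c\psi$, respectively $\phi\leq^\Z\psi$.
\end{thm}

These orders contain the relation of Eliashberg and Polterovich:

\begin{prop}[{\cite[Proposition 1.2]{Z}}]\label{prop_EP}
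If $\phi,\psi\in\Cont_0(J^1N)$ are generated by contact Hamiltonians $H\leq K$, then $\phi\leq\psi$.
\end{prop}

The same method gives the metrics.

\begin{thm}[{\cite[Theorem 1.3]{Z}}]\label{thm_metrics}
The group $\Cont_{0,c}(V)$ has two natural biinvariant integer-valued metrics $\rho_{\osc}$ and $\rho_{\sup}$. They are equivalent: $\frac12\rho_{\sup}\leq\rho_{\osc}\leq2\rho_{\sup}$. If $\phi\leq^\Z\chi\leq^\Z\psi$, then $\rho_{\sup}(\phi,\chi)\leq\rho_{\sup}(\phi,\psi)$. The group $\Z$ embeds into $(\Cont_{0,c}(V),\leq^\Z,\rho_{\sup})$ by an order-preserving isometric homomorphism, so the diameter is infinite.
\end{thm}

\begin{rem}
Our definitions differ from those of \cite{Z}, but they produce the same three orders and the same two metrics. We check this in subsection \ref{sec_comparison}. That subsection necessarily refers to the theory used in \cite{Z}, and nothing else in the paper depends on it. We do not treat the contact rigidity results of \cite{Z}.
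\end{rem}

\begin{organization}
The rest of this section describes the method and fixes notation. Section \ref{sec_number} constructs a monotone number attached to Legendrians. Section \ref{sec_proofs} deduces the above results from it.
\end{organization}

\subsection{Method}

The proof in \cite{Z} starts from the existence \cite{Cha,Che} and uniqueness \cite{Vi,Th} of generating functions, which give two homological spectral numbers $\ell_\pm$. It then uses Viterbo's product inequality and duality, a lemma of Bhupal and Sandon on differences of Legendrians, the slopes of Cerf diagrams, and the regularity of graph selectors. Another route is to work with the Eliashberg--Polterovich relation itself, as in \cite{FPR,AA,Na}. Its antisymmetry for $J^1N$ comes from \cite{CFP,CN}, and so relies on Chekanov's theorem for families, on homological minimax values, and on an analysis of how critical values move.

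We replace these ingredients by two observations.

\emph{One inequality is enough.} We let $c(L)$ be the infimum of a minimax value over all generating functions of the Legendrian $L$, so that uniqueness is not an issue. To prove that $c$ is monotone it then suffices to turn a generating function of $L$ into some generating function of the moved Legendrian whose minimax value is no larger. Formula \eqref{eq_step} below does this, and the inequality between the two functions holds pointwise.

\emph{Any function on a group defines a biinvariant preorder}, by comparing its values on all two-sided translates. If $\cG$ is one of our groups and $O$ is the zero section, we set
\begin{equation}\label{eq_order}
\phi\leq_\cG\psi\quad\Longleftrightarrow\quad c(\alpha\phi L)\leq c(\alpha\psi L)\ \text{ for all }\alpha\in\cG,\ L\in\cG\cdot O\,.
\end{equation}
Transitivity is now automatic, so no product inequality or duality is needed. Antisymmetry follows from $c(j^1f)=\min f$ by a local perturbation.

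Several components are borrowed. Formula \eqref{eq_step} is a version of the composition formula of Chaperon and Chekanov \cite{Cha,Che}, arranged to work directly on a closed manifold. The minimax is Viterbo's number for the point class \cite{Vi}, also used in \cite{CN}, expressed here through degrees. Testing against all Legendrians in an orbit comes from \cite{Z}; see \cite{CV} for the Lagrangian analogue. Obtaining metrics from integer translations goes back to \cite{Sa1,FPR}. What is new, to our knowledge, is the combination of the two observations above.

\subsection{Preliminaries and notation}

Points of $J^1N$ are written $(q,\xi,z)$, and the contact form is $\sigma=dz-\xi\,dq$. (The convention of \cite{Z} is obtained by $\xi\mapsto-\xi$.) We put $j^1_qf=(q,d_qf,f(q))$, $j^1f=\{j^1_qf\,|\,q\in N\}$ and $O=j^10$. Contact isotopies start at the identity. The isotopy with Hamiltonian $H$ is $\phi_H^t$, so that $\sigma(\partial_t\phi_H^t)=H_t\circ\phi_H^t$, and $\phi_H=\phi_H^1$. It is \emph{nonpositive} if $H\leq0$. We use the following standard facts.

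\smallskip
(a) If $H\leq K$, then $(\phi_K^t)^{-1}\phi_H^t$ is nonpositive. Nonpositivity is preserved under conjugation by coorientation-preserving contactomorphisms.

(b) Multiplying $H$ by a cutoff function equal to $1$ near the trace $\bigcup_t\phi_H^t(C)$ of a compact set $C$ does not change the isotopy on $C$. All cutoff functions take values in $[0,1]$.

(c) The Hamiltonian $f(q)$ generates $T_f(q,\xi,z)=(q,\xi+d_qf,z+f(q))$. By (b), each of the three groups has an element which agrees with $T_f$ on a given compact set. In particular $j^1f\in\cG\cdot O$.

(d) For small $t$ the image $\phi_H^t(j^1f)$ is a graph over $N$, hence equals $j^1f_t$ for a function $f_t$, and $\partial_tf_t(q)=H_t(j^1_qf_t)$.

\section{A spectral number for Legendrians}\label{sec_number}

\subsection{The minimax value of a generating function}

Let $E=E_+\oplus E_-$ be a Euclidean space and $Q(e)=|e_+|^2-|e_-|^2$. Consider smooth functions $S\colon N\times E\to\R$ such that $S-Q$ and its first derivatives are bounded. Such a function \emph{generates} a Legendrian $L$ if the equation $\partial_eS=0$ cuts out a submanifold $\Sigma_S$ transversally, and $i_S=(q,\partial_qS,S)$ maps $\Sigma_S$ diffeomorphically onto $L$. The critical values of $S$ are then the $z$-coordinates of the points of $L$ with $\xi=0$.

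A \emph{cycle} is a continuous map $\gamma\colon M\to N\times E$, where $M$ is a manifold without boundary of dimension $\dim E_-$, whose component $\gamma_-\colon M\to E_-$ is proper and has odd degree. Put
$$c(S)=\inf_\gamma\,\sup_M\,S\circ\gamma\,.$$

\begin{lemma}\label{lemma_minimax}
The number $c(S)$ is finite and is a critical value of $S$.
\end{lemma}

\begin{proof}
Let $|S-Q|\leq C$. On the cycle $\{q\}\times E_-$ we have $S\leq C$. A map of odd degree is onto, so every cycle passes through a point with $e_-=0$, where $S\geq-C$. Thus $a=c(S)$ is finite.

Suppose that $a$ is a regular value. Since $|\nabla S|\to\infty$ at infinity, there is $\epsilon>0$ with $|\nabla S|\geq\epsilon$ on $\{|S-a|\leq\epsilon\}$. The flow of $-\nabla S/(1+|\nabla S|)$ therefore carries $\{S\leq a+\epsilon\}$ into $\{S\leq a-\epsilon\}$ in finite time. Its speed is bounded, so it changes $\gamma_-$ by a proper homotopy and takes cycles to cycles. This contradicts the definition of $a$.
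\end{proof}

\subsection{Moving a generating function}

Embed $N$ in $\R^m$. For $(p,u)\in\R^m\times\R$ let $a_{p,u}$ be the affine function $q\mapsto u+p\cdot q$ on $N$. We first record how a short isotopy acts on these functions. Subscripts of $R$ and $F$ denote partial derivatives.

\begin{lemma}\label{lemma_affine}
Let $\phi_t$ be a compactly supported contact isotopy, and let $r,\epsilon>0$. There is $\delta>0$ such that for each map $\phi=\phi_t\phi_s^{-1}$ with $0\leq t-s\leq\delta$ one can find a compactly supported smooth function $R$ on $N\times\R^m\times\R$ with the following properties, where $F(q,p,u)=u+p\cdot q+R(q,p,u)$.
\begin{enumerate}
\item $|R|,|R_p|,|R_u|\leq\epsilon$, and $R\leq0$ if the isotopy is nonpositive.
\item For $|p|<r$ we have $\phi(j^1a_{p,u})=j^1F(\cdot,p,u)$. If $y=y(q,p,u)\in N$ is defined by $\phi(j^1_ya_{p,u})=j^1_qF(\cdot,p,u)$, then $F_p=F_u\,y$.
\end{enumerate}
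\end{lemma}

\begin{proof}
The pairs $(p,u)$ with $|p|\leq r+1$ for which $j^1a_{p,u}$ meets the support of the isotopy form a compact set. Hence, for small $\delta$ and all $|p|\leq r+1$, the image $\phi(j^1a_{p,u})$ is the jet of a function $a_{p,u}+R^0(\cdot,p,u)$. The function $R^0$ is smooth, vanishes for large $|u|$, and tends to $0$ in $C^1$ as $\delta\to0$, uniformly in $s$. By (d), $R^0\leq0$ if the isotopy is nonpositive. Let $R$ be the product of $R^0$ with a fixed cutoff in $p$, equal to $1$ for $|p|\leq r$ and supported in $\{|p|<r+1\}$.

It remains to prove that $F_p=F_u\,y$. The pullbacks of $\sigma$ by the maps $(q,p,u)\mapsto j^1_qF(\cdot,p,u)$ and $(q,p,u)\mapsto j^1_ya_{p,u}$ are
$$F_u\,du+F_p\cdot dp\qquad\text{and}\qquad du+y\cdot dp\,.$$
They are proportional because $\phi$ is a contactomorphism.
\end{proof}

\begin{lemma}\label{lemma_step}
If $S$ generates $L$ and $\phi_t$ is a contact isotopy, then $\phi_1(L)$ has a generating function $S'$. If the isotopy is nonpositive, one can take $c(S')\leq c(S)$.
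\end{lemma}

\begin{proof}
By (b) we may assume that the isotopy is compactly supported. Choose $\eta>0$ such that the nearest point projection $\pi$ onto $N$ is smooth on the $2\eta$-neighborhood of $N$, and let $U$ be the open $\eta$-neighborhood. Choose $r$ larger than $|\xi\circ d_x\pi|$ for all $x\in U$ and $(\pi(x),\xi,z)\in\bigcup_t\phi_t(L)$. Choose $\epsilon\in(0,\frac12]$ with $2\epsilon(1+\max_N|q|)<\eta$, and take $\delta$ from lemma \ref{lemma_affine}. These constants do not depend on any generating function. After subdividing $[0,1]$, it therefore suffices to pass from a function $S$ generating $\phi_s(L)$ to one generating $\phi_t(L)$, where $0\leq t-s\leq\delta$. Let $\phi,R,F,y$ be as in lemma \ref{lemma_affine}.

\smallskip\noindent\emph{The formula.} Extend $S$ to $\R^m\times E$ by
$$\wS(x,e)=Q(e)+\theta(x)\,(S-Q)(\pi(x),e)\,,$$
where $\theta$ is a cutoff equal to $1$ on $U$ and supported in the $2\eta$-neighborhood of $N$. Choose $\Lambda>0$ such that $|\partial_e\wS|>1$ for $|e|\geq\Lambda$. Let $\kappa(e,v)$ be a compactly supported cutoff on $E\times\R^m$ which equals $1$ on $\{|e|\leq\Lambda,\ |v|\leq\eta\}$ and has $|d\kappa|\leq1$. With new fiber variables $v,p\in\R^m$, define
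\begin{equation}\label{eq_step}
\begin{gathered}
S'(q;e,v,p)=\wS(x,e)+p\cdot v+\kappa(e,v)\,R(q,p,u)\,,\\
\text{where}\quad x=q-v\,,\quad u=\wS(x,e)-p\cdot x\,.
\end{gathered}
\end{equation}
The quadratic form $Q(e)+p\cdot v$ has positive and negative coordinates $(e_\pm,\frac12(p\pm v))$. The last term of $S'$ has compact support, so $S'-Q-p\cdot v$ and its first derivatives are bounded.

\smallskip\noindent\emph{The inequality.} Let $\gamma\colon M\to N\times E$ be a cycle for $S$. Define $\gamma'$ on $M\times\R^m$ by $\gamma'(w,p)=(\gamma(w),0,p)$, so that $v=0$ along $\gamma'$. Its negative component is $(\gamma_-(w),p/2)$, hence it is a cycle for $S'$. On it we have $S'=S\circ\gamma+\kappa R$. Thus $R\leq0$ implies $c(S')\leq c(S)$.

\smallskip\noindent\emph{The cutoffs play no role at points of $\Sigma_{S'}$.} With $\mu=1+\kappa R_u\geq\frac12$ we compute
\begin{align*}
\partial_eS'&=\mu\,\partial_e\wS+R\,\partial_e\kappa\,,\\
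\partial_vS'&=\mu\,(p-\partial_x\wS)+R\,\partial_v\kappa\,,\\
\partial_pS'&=\mu\,v+\kappa\,(R_p-R_u\,q)\,.
\end{align*}
Suppose that all three vanish. The first equation gives $|\partial_e\wS|\leq1$, so $|e|<\Lambda$, and the third gives $|v|<\eta$. Hence $x\in U$, and $\kappa=1$ near the point. The first two equations now say that $(\pi(x),e)\in\Sigma_S$ and $p=\partial_qS(\pi(x),e)\circ d_x\pi$, so $|p|<r$. Therefore $\Sigma_{S'}$ lies in the open set $W=\{|e|<\Lambda,\ |v|<\eta,\ |p|<r\}$.

\smallskip\noindent\emph{The function $S'$ generates $\phi_t(L)$.} On $W$ we have $S'=F(q,p,u)$. Since $F_p=F_u\,y$, its fiber derivative there is
$$F_u\cdot\big(\partial_e\wS,\ p-\partial_x\wS,\ y-x\big)\,,\qquad F_u\geq\tfrac12\,.$$
Now $u$ is a function of $(e,x,p)$, and for fixed $(p,u)$ the map $q\mapsto y$ is a diffeomorphism of $N$. So we may use $(y,e,x,p)$ as coordinates on $\{|p|<r\}$. In these coordinates the equations of $\Sigma_{S'}$ become
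$$x=y\,,\qquad p=\partial_x\wS(x,e)\,,\qquad\partial_e\wS(x,e)=0\,.$$
The first two determine $x$ and $p$, and the third then reads $\partial_eS(y,e)=0$. So they cut out a copy of $\Sigma_S$ transversally. All of this copy lies in $W$: the bounds on $e$ and $p$ hold by the choice of $\Lambda$ and $r$, and $|v|=|q-y|<\eta$ because $F_u\,(y-q)=R_p-R_u\,q$.

At a solution we have $j^1_ya_{p,u}=i_S(y,e)$, and the derivative of $u$ with respect to $q$ at fixed $(e,v,p)$ is $(\partial_x\wS-p)|_{T_qN}=0$. Consequently
\[
i_{S'}(q;e,v,p)=j^1_qF(\cdot,p,u)=\phi(j^1_ya_{p,u})=\phi\big(i_S(y,e)\big)\,.\qedhere
\]
\end{proof}

\subsection{The spectral number}

Let $\cL$ be the set of images of $O$ under contact isotopies. The zero function, with $E=0$, generates $O$. By lemma \ref{lemma_step}, every $L\in\cL$ has a generating function, and we define
$$c(L)=\inf\{c(S)\,|\,S\text{ generates }L\}\,.$$
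By lemma \ref{lemma_minimax}, $c(L)\geq\min_Lz$, so this is a real number. Its definition involves no auxiliary choices.

\begin{prop}\label{prop_c}
Let $L\in\cL$.
\begin{enumerate}
\item $c(j^1f)=\min f$ for every $f\in C^\infty(N)$.
\item $c(T_aL)=c(L)+a$ for every $a\in\R$.
\item If $H\leq K$ generate contact isotopies, then $c(\alpha\phi_HL)\leq c(\alpha\phi_KL)$ for every $\alpha\in\Cont_0(J^1N)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We have just seen that $c(j^1f)\geq\min f$. Equality is attained by $S=f$, $E=0$, and the cycle consisting of one minimum point.

(ii) The function $S$ generates $L$ if and only if $S+a$ generates $T_aL$.

(iii) By (a), the conjugate of $(\phi_K^t)^{-1}\phi_H^t$ by $\alpha\phi_K$ is nonpositive. It carries $\alpha\phi_KL$ to $\alpha\phi_HL$. Apply lemma \ref{lemma_step} to every generating function of $\alpha\phi_KL$.
\end{proof}

\section{Proofs}\label{sec_proofs}

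\subsection{Partial orders}

\begin{proof}[Proof of theorem \ref{thm_orders}]
Define $\leq$, $\leq_c$, $\leq^\Z$ by \eqref{eq_order}. Each relation is reflexive and transitive. It is biinvariant because a left factor can be absorbed into $\alpha$ and a right factor into $L$. Passing to a subgroup removes some of the conditions in \eqref{eq_order}, which proves the last assertion of the theorem.

For antisymmetry we must show that an element $\chi\in\cG$ satisfying
\begin{equation}\label{eq_same}
c(\alpha\chi L)=c(\alpha L)\quad\text{for all }\alpha\in\cG,\ L\in\cG\cdot O
\end{equation}
is the identity. Suppose it is not, and first let $\cG$ be one of the first two groups. Take a point $w$ moved by $\chi$, and a function $f$ such that $L=j^1f$ contains $w$ but not $\chi^{-1}(w)$. Then $w\notin\chi L$. Let $H$ be a Hamiltonian with $H(w)<0$, supported in a small neighborhood of $w$ disjoint from $\chi L$. For small $t>0$ the map $\beta=\phi_H^t\in\cG$ fixes $\chi L$. By (d) it takes $L$ to $j^1g$, where $g<f$ at the base point of $w$. Let $\tau\in\cG$ agree with $T_{-f}$ on $j^1f\cup j^1g$. Then \eqref{eq_same} and proposition \ref{prop_c}(i) give the contradiction
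$$0=c(\tau L)=c(\tau\chi L)=c(\tau\beta\chi L)=c(\tau\beta L)=\min(g-f)<0\,.$$
For $\cG=\Cont_0^\Z(J^1N)$, choose $w$, $f$ and $H$ in the same way on $V$, where $\chi$ also acts nontrivially, and lift them. The same equalities hold.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop_EP}]
This is proposition \ref{prop_c}(iii).
\end{proof}

\subsection{Metrics}

\begin{proof}[Proof of theorem \ref{thm_metrics}]
Let $\cG=\Cont_0^\Z(J^1N)$. All Legendrians below belong to $\cG\cdot O$. Put
$$\Delta(L,L')=\Big\lceil\,\sup_{\alpha\in\cG}\big(c(\alpha L)-c(\alpha L')\big)\Big\rceil\,.$$
This function is $\cG$-invariant, vanishes for $L=L'$, and satisfies the triangle inequality. The elements of $\cG$ commute with $T_k$ for $k\in\Z$. Comparing $H$ with the constants $\pm k$ in proposition \ref{prop_c}(iii), and using (ii), we get for $\phi_H\in\cG$
\begin{equation}\label{eq_bound}
|H|\leq k\quad\Longrightarrow\quad\Delta(\phi_HL,L)\leq k\ \text{ and }\ \Delta(L,\phi_HL)\leq k\,.
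\end{equation}
The Hamiltonians defining $\cG$ are bounded, so $\Delta$ is finite, and so are
\begin{align*}
\rho_{\sup}(\phi,\psi)&=\max_L\,\max\big(\Delta(\phi L,\psi L),\Delta(\psi L,\phi L)\big)
=\Big\lceil\,\sup_{\alpha,L}|c(\alpha\phi L)-c(\alpha\psi L)|\Big\rceil\,,\\
\rho_{\osc}(\phi,\psi)&=\max_L\big(\Delta(\phi L,\psi L)+\Delta(\psi L,\phi L)\big)\,.
\end{align*}
Both are evidently biinvariant pseudometrics, and $\rho_{\osc}\leq2\rho_{\sup}$. The second expression for $\rho_{\sup}$ and theorem \ref{thm_orders} show that $\rho_{\sup}$ is nondegenerate. The same expression gives compatibility with the order, since $\phi\leq^\Z\chi\leq^\Z\psi$ means $c(\alpha\phi L)\leq c(\alpha\chi L)\leq c(\alpha\psi L)$ for all $\alpha,L$.

Let $h\colon T^*N\to[0,1]$ be compactly supported and equal to $1$ near the zero section, and regard it as a Hamiltonian on $J^1N$. The homomorphism $k\mapsto\phi_{kh}$ preserves the order by proposition \ref{prop_EP}. We have $\rho_{\sup}(\phi_{kh},\id)\leq|k|$ by \eqref{eq_bound}, and equality holds because $c(\phi_{kh}O)=c(T_kO)=k$.

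It remains to prove $\rho_{\sup}\leq2\rho_{\osc}$, which also shows that $\rho_{\osc}$ is nondegenerate. Fix $\chi=\phi_H\in\cG$ and write
$$\rho=\rho_{\osc}(\chi,\id)\,,\qquad A(L)=\Delta(\chi L,L)\,,\qquad B(L)=\Delta(L,\chi L)\,,$$
so that $A(L)+B(L)\leq\rho$. Applying the triangle inequality to the sequence $\chi^jL$, $L$, $L'$, $\chi^jL'$, $\chi^jL$ gives
$$0\leq j\big(A(L)+B(L')\big)+\Delta(L,L')+\Delta(L',L)\,.$$
Letting $j\to\infty$ we obtain $A(L)+B(L')\geq0$ for all $L,L'$.

Next we find $L_0$ with $A(L_0)\geq0$. Let $h_n(q,\xi)=h(q,\xi/n)$. There is $k>0$ such that $H\geq-kh_n$ for all large $n$. The map $\psi=\phi_{-kh_n}$ is the conjugate of $\phi_{-h}^{k/n}$ by the scaling $(q,\xi,z)\mapsto(q,n\xi,nz)$. Take $f$ and $q_0$ with $d_{q_0}f$ outside the support of $h$. For large $n$, (d) gives $\phi_{-h}^{k/n}(j^1f)=j^1g$ with $g(q_0)=f(q_0)$. Thus $\psi$ takes $L_0=j^1(nf)$ to $j^1(ng)$. If $\alpha\in\cG$ agrees with $T_{-ng}$ on these two jets, then
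$$c(\alpha\chi L_0)\geq c(\alpha\psi L_0)=0\geq n\min(f-g)=c(\alpha L_0)\,,$$
as required.

For every $L$ we now have
$$B(L)\leq\rho-A(L)\leq\rho+B(L_0)\leq2\rho-A(L_0)\leq2\rho\,.$$
Replacing $\chi$ by $\chi^{-1}$ interchanges $A$ and $B$, so $A(L)\leq2\rho$ as well. Hence $\rho_{\sup}(\chi,\id)\leq2\rho$.
\end{proof}

\subsection{Comparison with the original definitions}\label{sec_comparison}

The proofs are complete at this point. For readers of \cite{Z}, we verify that we have constructed the same objects.

Let $S$ generate $L$ and equal $Q$ outside a compact set. Let $k=\dim E_-$, and let $b$ be very negative. Then $\ell_-(L)$ is the infimum of those $a$ for which
$$H_k(\{S<a\},\{S<b\};\Z_2)\longrightarrow H_k(N\times E,\{S<b\};\Z_2)=\Z_2$$
is onto, and $\ell_+(L)$ is defined similarly using the fundamental class of $N$. By the uniqueness theorem \cite{Vi,Th} these numbers depend only on $L$. One writes $\ell_\pm(\phi)=\ell_\pm(\phi O)$. From \cite[Propositions 2.8 and 2.9]{Z} we quote the following:
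\begin{itemize}
\item $\ell_-(\phi)\geq0$ if and only if $\ell_+(\phi^{-1})\leq0$;
\item the elements of $\Cont_0(J^1N)$ with $\ell_+\leq0$ form a semigroup, hence so do those with $\ell_-\geq0$;
\item $\lceil\ell_+(\phi)\rceil=-\lfloor\ell_-(\phi^{-1})\rfloor$ on $\Cont_0^\Z(J^1N)$.
\end{itemize}

\begin{prop}
We have $c=\ell_-$. Moreover, $\phi\leq_\cG\psi$ if and only if $\ell_+(\beta\phi\psi^{-1}\beta^{-1})\leq0$ for all $\beta\in\cG$. For $\chi,\beta\in\Cont_0^\Z(J^1N)$ and $L=\beta^{-1}O$,
$$\Delta(\chi L,L)=\lceil\ell_+(\beta\chi\beta^{-1})\rceil\,,\qquad\Delta(L,\chi L)=-\lfloor\ell_-(\beta\chi\beta^{-1})\rfloor\,.$$
Consequently our orders and metrics are those of \cite{Z}.
\end{prop}

\begin{proof}
Let $S$ generate $L$. Cutting off $S-Q$ far away, with a cutoff of bounded gradient, deforms $S$ through generating functions of $L$. During this deformation $c(S)$ varies continuously in a fixed set of critical values, so it is constant by Sard's theorem. We may thus assume that $S=Q$ outside a compact set.

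Given a cycle in $\{S<a\}$, shrink its $E_+$-component to zero where $|\gamma_-|$ is large. This does not increase $S$. Truncating it then gives a relative cycle of $(\{S<a\},\{S<b\})$ whose class is its degree modulo $2$. Conversely, every relative $\Z_2$-homology class is represented by a map of a compact manifold with boundary \cite{Tho,CF}. If the class maps to the generator, attaching the rays $\{(q,se)\,|\,s\geq1\}$ along the boundary gives a cycle in $\{S<a\}$. Hence $c(S)=\ell_-(L)$.

We claim that for $\chi\in\cG$,
\begin{equation}\label{eq_test}
c(\alpha O)\leq c(\alpha\chi O)\ \text{ for all }\alpha\in\cG\quad\Longleftrightarrow\quad\ell_-(\chi)\geq0\,.
\end{equation}
For one direction take $\alpha=\id$. For the other, let $a=c(\alpha O)$ and let $\tau\in\cG$ agree with $T_{-a}$ on $\alpha O\cup\alpha\chi O$. Then $\ell_-(\tau\alpha)=0$, so the semigroup property gives $0\leq\ell_-(\tau\alpha\chi)=c(\alpha\chi O)-a$.

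Applying \eqref{eq_test} to the conjugates of $\psi\phi^{-1}$ gives the statement about the orders. Now let $\cG=\Cont_0^\Z(J^1N)$ and $k\in\Z$. Applying \eqref{eq_test} to an element which takes $O$ to $T_k\chi O$ shows that $\Delta(O,\chi O)\leq k$ if and only if $\ell_-(\chi)+k\geq0$. Therefore $\Delta(O,\chi O)=-\lfloor\ell_-(\chi)\rfloor$, and $\Delta(\chi O,O)=\Delta(O,\chi^{-1}O)=\lceil\ell_+(\chi)\rceil$. The formulas for $L=\beta^{-1}O$ follow from the invariance of $\Delta$. Since $\lfloor\ell_-\rfloor\leq\lceil\ell_+\rceil$, substituting them into our definitions of $\rho_{\osc}$ and $\rho_{\sup}$ gives the definitions in \cite{Z}.
\end{proof}

\end{document}
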